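\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\wgcd}{wgcd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
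\numberwithin{lemma}{section}

\begin{document}

\title[Thin sets without the large sieve]{Thin sets in weighted projective stacks\\ without the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the bound of Chan, Loughran and Rome for the number of points of bounded height in a thin subset of a weighted projective stack over a number field. The proof also shows that the exponent of the logarithm can always be taken to be $1/2$.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Thin sets}
Hilbert's irreducibility theorem says that the rational points of projective space do not form a thin set. Serre \cite[Ch.~13]{MW}, refining work of Cohen \cite{Coh81}, used the large sieve to make this quantitative: if $\Omega\subset\P^n(\Q)$ is thin, then
\begin{equation}\label{eqn:Serre}
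\#\{x\in\Omega : H(x)\leq B\}\ll B^{n+\frac12}(\log B)^\gamma
\end{equation}
with some $\gamma<1$ depending on $\Omega$. Later developments are surveyed in \cite{BPW26}.

Chan--Loughran--Rome \cite[Thm.~1.1]{CLR} recently extended \eqref{eqn:Serre} to weighted projective stacks, again with some $\gamma<1$, and applied it to level structures on hyperelliptic curves. The purpose of this paper is to give a simpler proof of their theorem. We obtain it with $\gamma=\frac12$ (definitions are recalled in \S\ref{sec:thin_sets}).

\begin{theorem}\label{thm:main}
Let $k$ be a number field, let $\a=(a_0,\dots,a_n)\in\N^{n+1}$ and let $\Omega\subset\P(\a)(k)$ be thin. Then for all $B\geq2$ we have
\[
\#\{x\in\Omega : H_\a(x)\leq B\}\ll_{k,\a,\Omega} B^{a_0+\dots+a_n-\frac{\min_i a_i}{2}}(\log B)^{\frac12}.
\]
\end{theorem}

\begin{remark}
The power of $B$ cannot be lowered in general; see Example~\ref{ex:sharp}.
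\end{remark}

The proof in \cite{CLR} builds a fundamental domain for the units and derives a lopsided large sieve over $k$ from Huxley's inequality. It then applies Serre's theorem on thin sets modulo primes, which rests on the Lang--Weil estimates, followed by the theorems of Chebotarev and Wirsing. None of these steps is needed here, and neither \eqref{eqn:Serre} nor any known bound for points on curves is assumed. From number theory we use only Minkowski's theorem, Hensel's lemma, and the elementary estimates of Chebyshev and Mertens.

The argument runs as follows. Minkowski's theorem puts the points to be counted in a box, which we cut into lines parallel to a suitable coordinate axis. On each line we must count integral points $(t,y)$ on a plane curve, with $t$ restricted to about $X$ values. We show that the points in one residue class, modulo a prime of norm about $(X/\log X)^{1/2}$, satisfy a relation $P(t)+Q(t)y=0$ of degree about $\log X$. Substituting for $y$ leaves $O(\log X)$ points in each class, and so $O((X\log X)^{1/2})$ points on each line.

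\subsection{The determinant method}
The relation is found by Heath-Brown's $p$-adic form \cite{HB02} of the determinant method of Bombieri--Pila \cite{BP89}. That this method might apply to weighted projective stacks is suggested in \cite[\S1.1]{CLR}. It was used for Hilbert's irreducibility theorem by Schinzel--Zannier \cite{SZ95} and Walkowiak \cite{Wal05}, and recently for thin subsets of $\P^n$ by Buggenhout--Cluckers--Salberger--Santens--Vermeulen \cite{BCSSV}.

The closest precedent for our approach is the work of Castillo--Dietmann \cite{CD17}, who also fibre a cover of affine space into curves. They work over $\Q$, lose a factor $B^\epsilon$, and control the exceptional fibres with Cohen's large sieve bound. Bonolis--Pierce--Woo \cite[Thm.~2.13]{BPW25} give another route to \eqref{eqn:Serre}, up to the power of the logarithm. For curves over number fields, Paredes--Sasyk \cite[Thm.~1.2]{PS} prove a bound similar to our Theorem~\ref{thm:curve}; on the fibres of a double cover it would cost a factor $(\log B)^6$.

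Two choices keep our proof short and bring the exponent of the logarithm below $1$. Firstly, the auxiliary polynomial is linear in $y$. We therefore never need the fibres to be irreducible, only to have no section, and this is arranged by differentiation. Secondly, we expand the resulting determinant into Vandermonde determinants, which are automatically divisible by high powers of small primes. This turns $\log B$ into $(\log B)^{1/2}$ without any appeal to the Weil bounds. The idea of using many small primes in the determinant method is due to Salberger \cite{Sal23}, and the count of congruent pairs by which we exploit them is that of Gallagher \cite{Gal71}. Over $\Q$ it is akin to the familiar device from transcendence theory of replacing $t^r$ by $\binom{t}{r}$.

\subsection{Conventions}
Throughout, $k$ is a number field of degree $d$ and discriminant $d_k$, we write $N$ for the norm from $k$ to $\Q$, and $\sigma$ runs over the $d$ embeddings $k\to\CC$. For $t\in k$ put $\|t\|=\max_\sigma|\sigma t|^d$, so that $|Nt|\leq\|t\|$. As $\O_k$ is a lattice of rank $d$, we have
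\begin{equation}\label{eqn:lattice}
\#\{t\in\O_k:\|t\|\leq X\}\ll_k X\qquad (X\geq1).
\end{equation}
We write $|\a|=a_0+\dots+a_n$ and $F_y=\partial F/\partial y$. Rational points of stacks are taken up to isomorphism.

\subsection{Structure of the paper}
In \S\ref{sec:thin_sets} we restate the problem in terms of polynomials and boxes. The bound for curves is proved in \S\ref{sec:curves}, and Theorem~\ref{thm:main} is deduced from it in \S\ref{sec:WPS}.

\section{Stacks and thin sets}\label{sec:thin_sets}

The two lemmas of this section are weighted forms of standard reductions; compare \cite[\S13.4 and \S9.1]{MW}.

\subsection{Weighted projective stacks}
Let $\Gm$ act on $U=\A^{n+1}_k\setminus\{0\}$ by $\lambda\cdot\x=(\lambda^{a_0}x_0,\dots,\lambda^{a_n}x_n)$, and let $\pi:U\to\P(\a)=[U/\Gm]$ be the quotient map. By Hilbert's Theorem 90, it identifies $\P(\a)(k)$ with $U(k)/k^\times$. We use the same height as \cite{CLR}, which goes back to Deng \cite{Deng}.

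\begin{definition}
For $\x\in U(k)$ put
\[
\wgcd(\x)=\prod_\fp\fp^{\min_i\lfloor v_\fp(x_i)/a_i\rfloor},\qquad
H_\a(\pi(\x))=\frac{\prod_\sigma\max_i|\sigma x_i|^{1/a_i}}{N(\wgcd(\x))}.
\]
\end{definition}

We need Minkowski's theorem in the following form \cite[Thm.~I.5.3]{Neu}. If $\mathfrak{b}$ is a fractional ideal and $r_\sigma=r_{\bar\sigma}$ are positive reals with $\prod_\sigma r_\sigma>|d_k|^{1/2}N\mathfrak{b}$, then some non-zero $\lambda\in\mathfrak{b}$ satisfies $|\sigma\lambda|<r_\sigma$ for all $\sigma$. Put $c=2|d_k|^{1/2}$.

\begin{lemma}\label{lem:box}
Every point of $\P(\a)(k)$ of height at most $B$ has a representative in the box
\[
\mathcal{R}(B)=\{\x\in\O_k^{n+1}:\|x_i\|\leq(cB)^{a_i}\text{ for all }i\}.
\]
\end{lemma}

\begin{proof}
Take any representative $\x$, and put $\fw=\wgcd(\x)$ and $M_\sigma=\max_i|\sigma x_i|^{1/a_i}$. Then $x_i\in\fw^{a_i}$ and $\prod_\sigma M_\sigma\leq B\,N\fw$. Minkowski's theorem gives a non-zero $\lambda\in\fw^{-1}$ with $|\sigma\lambda|<(cB)^{1/d}/M_\sigma$ for all $\sigma$. Thus $\lambda\cdot\x\in\mathcal{R}(B)$.
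\end{proof}

\subsection{Thin sets and polynomials}
The following definition, used in \cite{CLR}, is due to Darda--Yasuda \cite{DY}.

\begin{definition}
Let $\sY$ be an integral stack of finite presentation over $k$. A morphism $f:\sY\to\P(\a)$ is \emph{thin} if it is representable and generically finite onto its image, but not birational. A subset of $\P(\a)(k)$ is \emph{thin} if it is covered by finitely many sets $f(\sY(k))$ with $f$ thin.
\end{definition}

\begin{lemma}\label{lem:poly}
Let $f:\sY\to\P(\a)$ be thin and let $W=\{\x\in U(k):\pi(\x)\in f(\sY(k))\}$. There is a non-zero $h\in k[\x]$ for which one of the following holds.
\begin{enumerate}
\item The polynomial $h$ vanishes on $W$.
\item There is an absolutely irreducible $F\in\O_k[\x,y]$, monic of degree at least $2$ in $y$, such that $F(\x,y)$ has a root $y\in k$ whenever $\x\in W$ and $h(\x)\neq0$.
\end{enumerate}
\end{lemma}

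\begin{proof}
Let $g:Y\to U$ be the base change of $f$ along $\pi$, so that $W\subset g(Y(k))$. Here $Y$ is an algebraic space since $f$ is representable, and it is integral since it is a $\Gm$-torsor over $\sY$. If $g$ is not dominant then (1) holds. Otherwise $g$ is generically finite of degree at least $2$. Indeed, if the degree were $1$, then the largest open subset of $U$ over which $g$ is an isomorphism would be non-empty and $\Gm$-stable, and $f$ would be birational.

Choose a primitive element for $k(Y)/k(\x)$. After scaling it by a non-zero element of $\O_k[\x]$, its minimal polynomial $F$ lies in $\O_k[\x,y]$. The hypersurface $F=0$ has the same generic fibre over $\A^{n+1}$ as $Y$, so the two are isomorphic above some dense open set $h\neq0$. This gives (2) if $F$ is absolutely irreducible. If it is not, then its monic irreducible factors over $\bar k$ are conjugate, so a zero of $F$ defined over $k$ is a zero of all of them. In that case $h\disc_y(F)$ vanishes on $W$, which gives (1).
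\end{proof}

\section{Integral points on curves over number fields}\label{sec:curves}

This section is devoted to the following bound. It is essential that the implied constant does not depend on the coefficients of $F$.

\begin{theorem}\label{thm:curve}
Let $A\geq1$ and $X\geq2$. Let $F\in\O_k[t,y]$ have total degree at most $e$ and no root $y\in k(t)$. Let $S$ be the set of $(t,y)\in\O_k^2$ with
\[
F(t,y)=0,\qquad\|t\|\leq X,\qquad\|y\|\leq X^A,\qquad 0<\|F_y(t,y)\|\leq X^A.
\]
Then $\#S\ll_{k,e,A}(X\log X)^{1/2}$.
\end{theorem}

Put $D=\lceil\log X\rceil$. The theorem is trivial for bounded $X$, so we assume that
\begin{equation}\label{eqn:large}
2\leq D<X^{1/3}<(X/D)^{1/2}.
\end{equation}
We use two classical estimates for sums over prime ideals, valid for $z\geq2$:
\begin{equation}\label{eqn:Mertens}
\sum_{N\fq\leq z}\frac{\log N\fq}{N\fq}=\log z+O_k(1),\qquad
\sum_{N\fq\leq z}\log N\fq\ll_k z.
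\end{equation}
The first is Mertens' theorem for $k$ (see e.g.~\cite[Thm.~1]{GL}). The second follows from Chebyshev's bound, as the sum is at most $d\sum_{p\leq z}\log p$.

\begin{lemma}\label{lem:det}
There is a constant $C=C(k,A)\geq1$ with the following property. Let $\fp$ be a prime ideal with $N\fp\geq C(X/D)^{1/2}$, and let $(t_1,y_1),\dots,(t_{2D},y_{2D})\in S$ be congruent to one another modulo $\fp$, with $F_y(t_1,y_1)\notin\fp$. Then
\[
\Delta=\det\bigl(1,\ t_j,\ \dots,\ t_j^{D-1},\ y_j,\ y_jt_j,\ \dots,\ y_jt_j^{D-1}\bigr)_{1\leq j\leq 2D}
\]
vanishes.
\end{lemma}

\begin{proof}
Suppose that $\Delta\neq0$. We estimate $|N\Delta|$ from above and below, with implied constants depending only on $k$ and $A$. Laplace expansion along the last $D$ columns gives
\begin{equation}\label{eqn:Laplace}
\Delta=\sum_{\substack{J\subset\{1,\dots,2D\}\\ \#J=D}}\pm V_JV_{J^{\mathrm c}}\prod_{j\in J}y_j,
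\qquad\text{where }V_J=\prod_{\substack{i,j\in J\\ i<j}}(t_j-t_i).
\end{equation}
Hence $|\sigma\Delta|\leq4^D(2X^{1/d})^{D^2}X^{AD/d}$ for each $\sigma$. Since $\log X\leq D$, we obtain
\begin{equation}\label{eqn:upper}
\log|N\Delta|\leq D^2\log X+O(D^2).
\end{equation}

Next let $\fq$ be any prime ideal. If $n_\alpha$ of the $t_j$ with $j\in J$ lie in the class $\alpha\in\O_k/\fq$, then by Cauchy--Schwarz
\[
v_\fq(V_J)\geq\sum_\alpha\binom{n_\alpha}{2}\geq\frac12\Bigl(\frac{D^2}{N\fq}-D\Bigr).
\]
So \eqref{eqn:Laplace} gives $v_\fq(\Delta)\geq D^2/N\fq-D$, and \eqref{eqn:Mertens} yields
\begin{equation}\label{eqn:small}
\sum_{N\fq\leq D}v_\fq(\Delta)\log N\fq\geq D^2\log D-O(D^2).
\end{equation}

Finally we work in the completion $\O_\fp$. As $F_y(t_1,y_1)$ is a unit, there is a power series $\psi\in\O_\fp[[u]]$ with $\psi(0)=y_1$ and $F(t_1+u,\psi(u))=0$. Put $u_j=t_j-t_1\in\fp$. Then $y_j=\psi(u_j)$ by the uniqueness in Hensel's lemma. Each column of our matrix is therefore a convergent $\O_\fp$-linear combination of the vectors $(u_j^r)_j$ with $r\geq0$. By multilinearity, $\Delta$ is such a combination of the determinants $\det(u_j^{r_l})_{j,l}$ with $0\leq r_1<\dots<r_{2D}$. Thus
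\[
v_\fp(\Delta)\geq0+1+\dots+(2D-1)=2D^2-D.
\]
Using the lower bound for $N\fp$ and $\log X\leq D$, we find that
\begin{equation}\label{eqn:big}
v_\fp(\Delta)\log N\fp\geq D^2\log C+D^2\log(X/D)-D^2.
\end{equation}

We have $N\fp>D$ by \eqref{eqn:large}, so $\fp$ does not occur in \eqref{eqn:small}. As $\Delta\in\O_k$, adding \eqref{eqn:small} and \eqref{eqn:big} gives
\[
\log|N\Delta|\geq D^2\log X+D^2\log C-O(D^2).
\]
This contradicts \eqref{eqn:upper} once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Put $R=C(X/D)^{1/2}$. By \eqref{eqn:Mertens} there is a constant $\kappa=\kappa(k)>1$ such that every interval $(z,\kappa z]$ with $z\geq2$ contains the norm of a prime ideal. We may therefore choose $\lceil3A\rceil$ distinct prime ideals $\fp$ with $R<N\fp\ll R$. By \eqref{eqn:large} their product has norm greater than $X^A$, so each point of $S$ satisfies $F_y(t,y)\notin\fp$ for one of them.

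Fix one such $\fp$. A polynomial of degree at most $e$ over a field has at most $e$ simple roots, so the points of $S$ with $F_y(t,y)\notin\fp$ fall into at most $eN\fp$ classes modulo $\fp$. Let $S'$ be the set of these points in one class. It suffices to show that $\#S'\ll D$, for then $\#S\ll RD\ll(X\log X)^{1/2}$.

By Lemma~\ref{lem:det}, the vectors $(1,\dots,t^{D-1},y,\dots,yt^{D-1})$ with $(t,y)\in S'$ do not span $k^{2D}$. Hence there are $P,Q\in k[t]$ of degree less than $D$, not both zero, with
\[
P(t)+Q(t)y=0\qquad\text{for all }(t,y)\in S'.
\]
If $Q=0$, then each such $t$ is a root of $P\neq0$. Otherwise each such $t$ is a root of the polynomial $Q^{e+1}F(t,-P/Q)$, which is a multiple of $Q$. This polynomial has degree at most $(e+1)D$, and it is non-zero because $F$ has no root in $k(t)$. In both cases there are $O(D)$ values of $t$, each with at most $e$ values of $y$.
\end{proof}

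\section{Thin sets in weighted projective stacks}\label{sec:WPS}

It remains to find a coordinate direction in which Theorem~\ref{thm:curve} applies to most lines. The point is that a function which is a polynomial of bounded degree in each variable separately is a polynomial. Given $F\in k[\x,y]$, a point $\x\in k^{n+1}$ and an index $i$, we write
\[
F^{\x,i}(t,y)=F(x_0,\dots,x_{i-1},t,x_{i+1},\dots,x_n,y).
\]

\begin{lemma}\label{lem:direction}
Let $F\in k[\x,y]$ be absolutely irreducible and monic of degree at least $2$ in $y$. There are an index $i$ and a non-zero $h'\in k[\x]$ such that, for all $\x\in k^{n+1}$ with $h'(\x)\neq0$, the roots of $F(\x,y)$ are simple and $F^{\x,i}$ has no root $y\in k(t)$.
\end{lemma}

\begin{proof}
Let $e$ be the total degree of $F$, and regard $k$ as a subfield of $\CC$. By a \emph{branch} we mean a holomorphic function $\phi$ on a ball in $\CC^{n+1}$ with $F(\x,\phi)=0$ and $F_y(\x,\phi)\neq0$ throughout. Implicit differentiation gives $G_0,\dots,G_n\in k[\x,y]$ such that every branch satisfies
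\begin{equation}\label{eqn:implicit}
\frac{\partial^{e+1}\phi}{\partial x_i^{e+1}}=\frac{G_i(\x,\phi)}{F_y(\x,\phi)^{2e+1}}.
\end{equation}
A branch exists as $\disc_y(F)\neq0$, and it is not a polynomial as $F$ has no factor $y-\phi$. So some $x_i$ occurs in its Taylor series with exponent greater than $e$. For this $i$ we have $F\nmid G_i$ by \eqref{eqn:implicit}. Hence $h'=\Res_y(F,F_yG_i)$ is non-zero.

Now let $h'(\x)\neq0$, so that neither $F_y$ nor $G_i$ vanishes at a zero of $F$ above $\x$. In particular the roots of $F(\x,y)$ are simple. Suppose that $\psi\in k(t)$ is a root of $F^{\x,i}$. Since $F^{\x,i}$ is monic in $y$ with coefficients of degree at most $e$, the root $\psi$ is a polynomial of degree at most $e$. By the implicit function theorem there is a branch through $(\x,\psi(x_i))$, and near $\x$ it agrees with $\psi$ along the line in the direction of $x_i$. Then \eqref{eqn:implicit} gives $G_i(\x,\psi(x_i))=0$, a contradiction.
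\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Omega=f(\sY(k))$ for a single thin morphism $f$. Let $W$ and $h$ be as in Lemma~\ref{lem:poly}. By Lemma~\ref{lem:box} it suffices to bound $\#(W\cap\mathcal{R}(B))$.

A non-zero polynomial of degree $\delta$ has at most $\delta\sum_i\prod_{j\neq i}\#T_j$ zeros in a product of finite sets $T_0\times\dots\times T_n$. This follows by induction, since either its leading coefficient in $x_n$ vanishes or there are at most $\delta$ choices for $x_n$. So by \eqref{eqn:lattice} a fixed hypersurface contains $O(B^{|\a|-\min_j a_j})$ points of $\mathcal{R}(B)$. This settles case (1) of Lemma~\ref{lem:poly}.

In case (2), take $i$ and $h'$ from Lemma~\ref{lem:direction} and discard the points with $h(\x)h'(\x)=0$ in the same way. For each remaining $\x\in W\cap\mathcal{R}(B)$, the monic polynomial $F(\x,y)$ has a simple root $y\in k$, which necessarily lies in $\O_k$. Its coefficients are bounded by a fixed power of $B$ in every embedding, and hence so are its roots. Thus
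\[
\|y\|\leq B^A,\qquad 0<\|F_y(\x,y)\|\leq B^A
\]
for some $A=A(k,\a,F)\geq1$.

Group these points by their coordinates $(x_j)_{j\neq i}$. There are $O(B^{|\a|-a_i})$ groups, by \eqref{eqn:lattice}. The points of a group share the same polynomial $F^{\x,i}\in\O_k[t,y]$, which has no root in $k(t)$. By Theorem~\ref{thm:curve} with $X=(cB)^{a_i}\geq B$, each group has $O(B^{a_i/2}(\log B)^{1/2})$ elements. The total is therefore
\[
\ll B^{|\a|-\frac{a_i}{2}}(\log B)^{\frac12}\leq B^{|\a|-\frac{\min_j a_j}{2}}(\log B)^{\frac12}.\qedhere
\]
\end{proof}

We end by observing that Serre's extremal affine example, the set where one coordinate is a square \cite[Ch.~13]{MW}, descends to $\P(\a)$ when that coordinate has even weight.

\begin{example}\label{ex:sharp}
The map $(u,v)\mapsto(u^2,v)$ induces a thin morphism $\P(2,6)\to\P(4,6)$ over $\Q$. Take integers $1\leq u\leq B^2$ and $1\leq v\leq B^6$ with $v$ squarefree. The pairs $(u^2,v)$ give $\gg B^8$ distinct points of height at most $B$ in its image, matching the exponent $4+6-\frac42$ in Theorem~\ref{thm:main}. In particular, the bound $O(B^{|\a|-\min_i a_i+\epsilon})$ asked about in \cite[Question~1.4]{CLR} does not hold for all weights.
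\end{example}

\end{document}
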